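\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title{When does the hyperspace have positive mean dimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mean dimension of the system $(K(X),T_K)$ induced by an arbitrary topological dynamical system $(X,T)$ on its closed subsets. It is either zero or infinite, and it is infinite exactly when the continua of $X$ fail to recur along sets of times of positive density.

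As an application, the hyperspace of a hyperbolic automorphism of $\T^d$ has mean dimension zero for $d=2$ and infinite mean dimension for $d\ge3$. So, unlike for the space of measures, positive entropy does not force positive mean dimension of the hyperspace, even on a manifold.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{topological dynamical system} (t.d.s. for short) we mean a compact metric space $X$ together with a continuous surjection $T\colon X\to X$. The map $T$ acts also on the space $M(X)$ of Borel probability measures and on the hyperspace $K(X)$ of non-empty closed sets. The comparison of these three systems goes back to Bauer and Sigmund \cite{BS75}, who proved that both induced systems have infinite entropy when $T$ has positive entropy. Glasner and Weiss \cite{GW95} showed that zero entropy passes from $X$ to $M(X)$, but need not pass to $K(X)$.

\medskip
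Systems of infinite entropy are measured by their mean dimension, introduced by Gromov \cite{Gro99} and developed by Lindenstrauss and Weiss \cite{LW00}. For $M(X)$ it was computed by Burguet and Shi \cite{BuS}: it is infinite if $T$ has positive entropy and zero otherwise. In \cite[Section 7]{BuS} they raised the corresponding question for the hyperspace, namely how its mean dimension is related to the entropy of $T$. They observed that $K(X)$ may contain a full shift over a cube, and that it has mean dimension zero whenever $X$ is zero-dimensional. Lacerda and Roma\~na \cite{LR} then found classes of zero entropy systems for which $K(X)$ has infinite mean dimension, among them Morse--Smale diffeomorphisms and all circle homeomorphisms not conjugate to a rotation. As far as we know, there was no criterion for a general t.d.s., and it was not known whether a finite positive value can occur.

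\medskip
In this paper we solve the problem for topological mean dimension. For every t.d.s. the mean dimension of $K(X)$ is $0$ or $\infty$, and the second case occurs if and only if $(X,T)$ has what we call \textit{solitary continua} (see Definition~\ref{def:sol} and Theorem~\ref{main}). The same holds for actions of countable amenable groups (see Remark~\ref{amenable}). The answer is thus governed by recurrence rather than by entropy. For an interval map the mean dimension of $K(X)$ vanishes if and only if periodic points are dense (see Theorem~\ref{interval}). For a hyperbolic automorphism of $\T^d$ it vanishes if and only if $d=2$ (see Theorem~\ref{torus}).

\medskip
Our starting point is an idea of Li, Oprocha, Ye and Zhang \cite[Theorem 5.7]{LOYZ}, who proved that the hyperspace of a locally recurrent system has zero entropy. Positive entropy of $K(X)$ gives an independence set of positive density \cite{HY06,KL07}. Hence there is a closed set which meets a small neighborhood at one prescribed time and avoids a larger one at another, and recurrence in $X$ forbids this. We follow the same plan with continua in place of points.

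The main difficulty is to replace the first step, since the combinatorial characterization of positive entropy has no general counterpart for mean dimension. This is done in Theorem~\ref{finite}, a statement about finitely many functions on a compact space. It may be compared with the relation between dimension and breadth of topological semilattices found by Lawson \cite{Law70}. Its proof uses the Sauer--Shelah lemma, in the spirit of \cite{GW95}, the backwards analysis of a random ordering known from computational geometry \cite{Sei93}, and repeated monotone-light factorization.

\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$, and $|J|$ for the cardinality of $J$. For a real function $g$ on a set $C$ put $\osc(g,C)=\sup_Cg-\inf_Cg$. All spaces are separable and metrizable, and all maps are continuous.

\subsection{Dimension and mean dimension}

The \textit{order} of a finite cover is the largest $k$ such that some $k+1$ of its members have a common point. For a finite open cover $\alpha$ of a compact space, $\D(\alpha)$ is the least order of a finite open cover refining $\alpha$. We have $\D(\alpha\vee\alpha')\le\D(\alpha)+\D(\alpha')$, see \cite{LW00}. The \textit{mean dimension} of $(X,T)$ is
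$$\mdim(X,T)=\sup_\alpha\D(\alpha,T),\qquad \D(\alpha,T)=\lim_{N\to\infty}\frac1N\,\D\Big(\bigvee_{j=1}^{N}T^{-j}\alpha\Big).$$

A map is \textit{light} if its fibers are totally disconnected. We need the following classical facts \cite[Chapters III and VI]{HW}.
\begin{enumerate}[(D1)]
\item A countable union of compact sets of dimension at most $k$ has dimension at most $k$.
\item $\dim(Y\times\R)\le\dim Y+1$.
\item If $Z$ is compact and there is a light map $Z\to Y$, then $\dim Z\le\dim Y$.
\item If $\dim Z\le m$, then every map from a closed subset of $Z$ to the sphere $S^m$ extends over $Z$.
\end{enumerate}
For real $k\ge0$ let $Q^k$ be the union of the faces of $[0,1]^N$ of dimension at most $k$.

\begin{lem}\label{skeleton}
Let $Z$ be compact, $u\colon Z\to[0,1]^N$ a map and $G\subset Z$ a closed set with $\dim G\le k$. Then there is a map $u'\colon Z\to[0,1]^N$ such that $u'(G)\subset Q^k$, and $u'_j(z)=u_j(z)$ whenever $u_j(z)\in\{0,1\}$.
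\end{lem}

\begin{proof}
Let $v\colon G\to Q^m$ be a map, where $m>k$ is an integer. For each $m$-face $R$, the restriction of $v$ to $v^{-1}(\partial R)$ extends by (D4) to a map $v^{-1}(R)\to\partial R$. Together these give a map $G\to Q^{m-1}$, and no coordinate equal to $0$ or $1$ has been changed. Starting from $u|_G$ and repeating, we get a map $v\colon G\to Q^k$ which agrees with $u$ in all such coordinates. Define $u'_j$ as $v_j$ on $G$ and as $u_j$ on $u_j^{-1}\{0,1\}$, and extend it by the Tietze theorem.
\end{proof}

\subsection{Continua}

A \textit{continuum} is a non-empty compact connected space. A surjection between compact spaces is \textit{monotone} if its fibers are connected; in this case preimages of continua are continua. Every map $F$ from a compact space $Z$ can be written as $F=l\circ p$ with $p$ monotone and $l$ light, where the fibers of $p$ are the components of the fibers of $F$ (see \cite[Chapter XIII]{Nad92}). We call $p$ the \textit{monotone part} of $F$.

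\begin{lem}\label{range}
If $g$ is a real function on a continuum $C$ and $[s,t]\subset g(C)$, $s<t$, then $g(C')=[s,t]$ for some continuum $C'\subset C$.
\end{lem}

\begin{proof}
Otherwise no component of $g^{-1}[s,t]$ meets both $g^{-1}(s)$ and $g^{-1}(t)$. Then $g^{-1}[s,t]$ splits into two disjoint closed sets containing $g^{-1}(s)$ and $g^{-1}(t)$, respectively. Adding to them $\{g\le s\}$ and $\{g\ge t\}$ we disconnect $C$.
\end{proof}

The next lemma is a well known form of Lebesgue's covering theorem.

\begin{lem}\label{lebesgue}
Let $P=C_1\times\dots\times C_n$ be a product of continua and let $a_s,b_s\in C_s$. Suppose that for each $s$ no member of a finite open cover $\alpha$ of $P$ meets both $\{c\colon c_s=a_s\}$ and $\{c\colon c_s=b_s\}$. Then the order of $\alpha$ is at least $n$.
\end{lem}

\begin{proof}
Embed each $C_s$ in the Hilbert cube. Shrink $\alpha$ to a closed cover and replace its members by small open neighborhoods in the product of the Hilbert cubes. This can be done keeping the assumption and not increasing the order. The new sets cover a product of neighborhoods of the $C_s$, and the $s$-th neighborhood contains a path from $a_s$ to $b_s$. Pulling back by these paths we get an open cover of $[0,1]^n$ with no member meeting two opposite faces. By Lebesgue's theorem \cite[Chapter IV]{HW} its order is at least $n$.
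\end{proof}

\subsection{Hyperspace}

We endow $K(X)$ with the Hausdorff metric $d_H$ and put $T_K(A)=T(A)$.

\begin{lem}\label{union}
If $\C\subset K(X)$ is a continuum, then each component of the compact set $\bigcup\C$ meets each $A\in\C$.
\end{lem}

\begin{proof}
A component missing $A$ lies in a clopen subset $U$ of $\bigcup\C$ missing $A$. Then $\{B\in\C\colon B\cap U\ne\emptyset\}$ is a non-empty proper clopen subset of $\C$.
\end{proof}

With a function $\phi\colon X\to[0,1]$ we associate the open cover
$$\alpha_\phi=\big\{\{A\colon\max\nolimits_A\phi<1\},\ \{A\colon\max\nolimits_A\phi>0\}\big\}$$
of $K(X)$. Note that $T_K^{-j}\alpha_\phi=\alpha_{\phi\circ T^j}$.

\begin{lem}\label{covers}
If $\mdim(K(X),T_K)>0$, then $\D(\alpha_\phi,T_K)>0$ for some $\phi$.
\end{lem}

\begin{proof}
Cover $X$ by balls $B(x_i,r)$, $i\in[m]$, and let $\phi_i$ be equal to $1$ on $B(x_i,r)$ and to $0$ outside $B(x_i,2r)$. If $A,B$ lie in one member of $\alpha_{\phi_i}$ and $A$ meets $B(x_i,r)$, then $B$ meets $B(x_i,2r)$. So the members of $\bigvee_i\alpha_{\phi_i}$ have diameter at most $3r$. Hence every open cover of $K(X)$ is refined by such a join, and the lemma follows from the subadditivity of $\D$.
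\end{proof}

\section{Solitary continua}

We begin with the simplest source of mean dimension in a hyperspace (compare \cite{BuS,LR}).

\begin{exam}
Let $T$ be a homeomorphism, $V$ an open set whose iterates are pairwise disjoint, and $C\subset V$ an arc. Choose points $c_1,\dots,c_N\in C$ and put $A=\{T^{-j}c_j\colon j\in[N]\}$. Then $T^jA\cap V=\{c_j\}$. So by watching the orbit of $A$ in $V$ we read off one free real parameter per unit of time.
\end{exam}

It is not necessary here to watch at all times, or to use the same continuum each time. This leads to the following notion.

\begin{de}\label{def:sol}
A t.d.s. $(X,T)$ has \textit{solitary continua} if there are $\delta>0$, a closed set $F$ and an open set $V\supset F$ with the following property. For infinitely many $N$ there are a set $J\subset[N]$ with $|J|\ge\delta N$ and continua $C_j\subset X$, $j\in J$, such that
$$T^jC_j\subset F,\qquad\diam T^jC_j\ge\delta,\qquad T^iC_j\cap V=\emptyset\ \text{ for all }i\in J\setminus\{j\}.$$
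\end{de}

\begin{prop}\label{lower}
If $(X,T)$ has solitary continua, then $\mdim(K(X),T_K)=\infty$.
\end{prop}

\begin{proof}
Fix $m\in\N$ and take $\rho>0$ such that $2m\rho$ is smaller than both $\delta/2$ and the distance between $F$ and $X\setminus V$. Let $\alpha$ be a finite open cover of $K(X)$ by sets of diameter less than $\rho$, and let $N$, $J$, $C_j$ be as in the definition.

For $j\in J$ pick $x_j\in T^jC_j$ and put $\psi_j(x)=d(T^jx,x_j)$. Then $\psi_j(C_j)\supset[0,\delta/2]$, while $\psi_j\ge2m\rho$ on $C_i$ for $i\in J\setminus\{j\}$. By Lemma~\ref{range} there are continua $C_{j,l}\subset C_j$, $l\in[m]$, with
$$\psi_j(C_{j,l})=[(2l-2)\rho,(2l-1)\rho].$$
Let $a_{j,l},b_{j,l}\in C_{j,l}$ be mapped to the two ends of this interval. Consider the map
$$A\colon\prod_{j\in J,\,l\in[m]}C_{j,l}\to K(X),\qquad A(c)=\{c_{j,l}\colon j\in J,\ l\in[m]\}.$$
Suppose that $c_{j,l}=a_{j,l}$ and $c'_{j,l}=b_{j,l}$. Then $\psi_j(c_{j,l})$ differs by at least $\rho$ from every value of $\psi_j$ on $A(c')$, and so $d_H(T^jA(c),T^jA(c'))\ge\rho$. Therefore Lemma~\ref{lebesgue} applies to the preimage under $A$ of any refinement of $\bigvee_{j=1}^NT_K^{-j}\alpha$, and such a refinement has order at least $m|J|\ge m\delta N$. Thus $\D(\alpha,T_K)\ge m\delta$, where $m$ is arbitrary.
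\end{proof}

\section{The zero--infinity law}

In this section we prove that positive mean dimension of $K(X)$ can come only from solitary continua. The dynamics will appear only at the end. Until then $X$ is any compact metric space and $\phi_1,\dots,\phi_N\colon X\to[0,1]$ are any functions.

\begin{de}
A set $J\subset[N]$ is \textit{$\ep$-free} if there are $a\in[0,1]$ and continua $C_j\subset X$, $j\in J$, such that $\osc(\phi_j,C_j)\ge\ep$ and on $C_j$ we have
$$\phi_j\ge a+\ep\qquad\text{and}\qquad\phi_i\le a\ \text{ for all }i\in J\setminus\{j\}.$$
\end{de}

\begin{thm}\label{finite}
For every $\beta>0$ there are $\ep,\delta>0$, depending only on $\beta$, such that if every $\ep$-free set has at most $\delta N$ elements, then
$$\D(\alpha_{\phi_1}\vee\dots\vee\alpha_{\phi_N})\le\beta N.$$
\end{thm}

Dimension theory will give a bound in terms of a much weaker notion than freeness, in which there is no gap between levels and only earlier coordinates are constrained.

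\begin{de}
Let $Z$ be compact and $f=(f_1,\dots,f_N)\colon Z\to\R^N$. A set $I\subset[N]$ is \textit{$(b,\eta)$-triangular for $f$} if for each $j\in I$ there is a continuum $C\subset Z$ such that $\osc(f_j,C)\ge\eta$, and $f_i\le b$ on $C$ for all $i\in I$ with $i\le j$.
\end{de}

\begin{prop}\label{width}
Let $M\in\N$ and $\eta=3^{-M}/(10M)$. Let $Z$ be compact and $f\colon Z\to\R^N$, and suppose that every $(1,\eta)$-triangular set has at most $k$ elements. Then there is a map $u\colon Z\to Q^{k+N/M}$ such that $u_j=0$ on $\{f_j\le0\}$ and $u_j=1$ on $\{f_j\ge1\}$ for each $j$.
\end{prop}

The proof of this proposition is given in Appendix~\ref{app}. The two lemmas below lead from free sets to triangular ones.

\subsection{Choosing the levels}

Let $L\in\N$, $0<\ep\le1/L$ and $\theta\in\{0,\dots,L-1\}^N$. We call $J\subset[N]$ \textit{$\theta$-mobile} if for each $j\in J$ there is a continuum $C\subset X$ with $\osc(\phi_j,C)\ge\ep$, on which
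$$\phi_j\ge\frac{\theta_j}L\qquad\text{and}\qquad\phi_i\le\frac{\theta_i+1}L\ \text{ for all }i\in J.$$
This depends only on the restriction $\theta|_J$.

Recall the Sauer--Shelah lemma \cite{Sau72,She72}: if a family $\mathcal S$ of subsets of $[N]$ has more than $\sum_{i\le t}\binom Ni$ members, then there is $J'\subset[N]$ with $|J'|>t$, every subset of which has the form $S\cap J'$ with $S\in\mathcal S$.

\begin{lem}\label{levels}
For every $\gamma>0$ there are $L\in\N$ and $\delta>0$ with the following property. If $0<\ep\le1/L$ and every $\ep$-free set has at most $\delta N$ elements, then for some $\theta$ every $\theta$-mobile set has at most $\gamma N$ elements.
\end{lem}

\begin{proof}
Take $L$ with $L^\gamma\ge8$, and then $\delta>0$ such that $\sum_{i\le2\delta N}\binom Ni<2^{N/L}$ for all $N\in\N$. Assume that each $\theta$ has a $\theta$-mobile set with more than $\gamma N$ elements. Then one such set $J$ serves at least $2^{-N}L^N$ vectors $\theta$, and these have at least $2^{-N}L^{|J|}$ different restrictions to $J$. Among the restrictions we find a family $\Theta$ of vectors, all congruent to each other modulo $2$, with
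$$|\Theta|\ge4^{-N}L^{\gamma N}\ge2^N.$$

A vector $\theta\in\Theta$ is determined by the sets $\{j\in J\colon\theta_j\ge s\}$, $s=1,\dots,L-1$. So for some $s$ there are at least $2^{N/L}$ different sets of this form. The Sauer--Shelah lemma gives $J'\subset J$ with $|J'|>2\delta N$ on which they cut out all subsets. Choose $J''\subset J'$ with $|J''|>\delta N$ such that the parity of $\theta_j$ is the same for all $j\in J''$, and let $s'\in\{s,s+1\}$ have this parity.

For each $j\in J''$ there is $\theta\in\Theta$ with $\theta_j\ge s$ and $\theta_i<s$ for all $i\in J''\setminus\{j\}$. By parity, $\theta_j\ge s'$ and $\theta_i\le s'-2$. As $J$ is $\theta$-mobile, there is a continuum $C_j$ with $\osc(\phi_j,C_j)\ge\ep$ on which $\phi_j\ge s'/L$ and $\phi_i\le(s'-1)/L$ for these $i$. So $J''$ is $\ep$-free with $a=(s'-1)/L$, a contradiction.
\end{proof}

\subsection{Choosing the order}

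\begin{lem}\label{order}
Let $\kappa,\gamma>0$ satisfy $(e\gamma/\kappa)^\kappa<1/2$. Suppose that to each $I\subset[N]$ is assigned a set $E(I)\subset I$ with $|E(I)|\le\gamma N$. Then there is a linear order $\preceq$ on $[N]$ such that $|I|\le\kappa N$ for every set $I$ satisfying
\begin{equation}\label{eq:tri}
j\in E(\{i\in I\colon i\preceq j\})\quad\text{for all }j\in I.
\end{equation}
\end{lem}

\begin{proof}
Choose the order uniformly at random. Fix $I$ with $|I|=n>\kappa N$ and list it increasingly as $j_1,\dots,j_n$. Given $j_{r+1},\dots,j_n$, the sets $\{j_1,\dots,j_{r'}\}$ with $r'\ge r$ are known, and $j_r$ is uniformly distributed in $\{j_1,\dots,j_r\}$. So the conditional probability that $j_r\in E(\{j_1,\dots,j_r\})$ is at most $\gamma N/r$. Revealing $j_n,j_{n-1},\dots,j_1$ in turn, we see that \eqref{eq:tri} holds with probability at most
$$\frac{(\gamma N)^n}{n!}\le\Big(\frac{e\gamma N}n\Big)^n\le\Big(\frac{e\gamma}\kappa\Big)^{\kappa N}<2^{-N}.$$
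There are at most $2^N$ sets $I$, so some order works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Put $\kappa=\beta/2$, take an integer $M\ge1/\kappa$ and let $\eta$ be as in Proposition~\ref{width}. Choose $\gamma$ as in Lemma~\ref{order}, then $L$ and $\delta$ by Lemma~\ref{levels}, and put $\ep=\eta/L$. Let $\theta$ be provided by Lemma~\ref{levels}, and define $f\colon K(X)\to\R^N$ by
$$f_j(A)=\max\{0,\ L\max\nolimits_A\phi_j-\theta_j\}.$$
For $I\subset[N]$ let $E(I)$ consist of those $j\in I$ for which there is a continuum $\C\subset K(X)$ such that $\osc(f_j,\C)\ge\eta$, and $f_i\le1$ on $\C$ for all $i\in I$.

We claim that $E(I)$ is $\theta$-mobile. Let $j$ and $\C$ be as above. Then $\phi_i\le(\theta_i+1)/L$ on $\bigcup\C$ for all $i\in I$. Take $A_0,A_1\in\C$ with $f_j(A_1)\ge f_j(A_0)+\eta$ and put $t=(\theta_j+f_j(A_0))/L\ge\theta_j/L$. We have $\phi_j\le t$ on $A_0$, and $\phi_j(x)\ge t+\ep$ for some $x\in A_1$. By Lemma~\ref{union} the component of $x$ in $\bigcup\C$ meets $A_0$. By Lemma~\ref{range} it contains a continuum $C$ with $\phi_j(C)=[t,t+\ep]$. This proves the claim, and so $|E(I)|\le\gamma N$.

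Renumber the functions according to the order given by Lemma~\ref{order}. A $(1,\eta)$-triangular set for $f$ satisfies \eqref{eq:tri}, so it has at most $\kappa N$ elements. Proposition~\ref{width} now gives a map $u\colon K(X)\to Q^{\beta N}$ with $u_j(A)=0$ when $\max_A\phi_j=0$, and $u_j(A)=1$ when $\max_A\phi_j=1$. The join of the covers $\{\{y_j<1\},\{y_j>0\}\}$, $j\in[N]$, of the polyhedron $Q^{\beta N}$ has an open refinement of order at most $\beta N$. Its preimage under $u$ refines $\alpha_{\phi_1}\vee\dots\vee\alpha_{\phi_N}$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
For a t.d.s. $(X,T)$ the following conditions are equivalent:
\begin{enumerate}
\item\label{m1} $\mdim(K(X),T_K)>0$;
\item\label{m2} $(X,T)$ has solitary continua;
\item\label{m3} $\mdim(K(X),T_K)=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $\eqref{m2}\Rightarrow\eqref{m3}$ is Proposition~\ref{lower}, and $\eqref{m3}\Rightarrow\eqref{m1}$ is trivial.

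Assume \eqref{m1}. By Lemma~\ref{covers} there are $\phi$ and $\beta>0$ with $\D(\alpha_\phi,T_K)>\beta$. Apply Theorem~\ref{finite} to the functions $\phi_j=\phi\circ T^j$. For every large $N$ we get an $\ep$-free set $J\subset[N]$ with $|J|>\delta N$, with some level $a_N$ and continua $C_j$. There is $a$ such that $|a_N-a|<\ep/4$ for infinitely many $N$. Put
$$F=\{\phi\ge a+3\ep/4\},\qquad V=\{\phi>a+\ep/4\}.$$
For these $N$ we have $T^jC_j\subset F$, and $T^iC_j\cap V=\emptyset$ for $i\in J\setminus\{j\}$. Since $\osc(\phi,T^jC_j)\ge\ep$ and $\phi$ is uniformly continuous, the diameters of the sets $T^jC_j$ are bounded away from zero. After decreasing $\delta$ we obtain \eqref{m2}.
\end{proof}

\begin{rem}\label{amenable}
The proof uses no relation between the maps $T^j$, $j\in[N]$. So Theorem~\ref{main} holds, with the same proof, for actions of a countably infinite amenable group. It is enough to replace the sets $[N]$ by a F{\o}lner sequence in the definitions of mean dimension and of solitary continua.
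\end{rem}

\section{Systems with positive entropy}

We now use Theorem~\ref{main} to compute the mean dimension of the hyperspace in two classical families.

\subsection{Interval maps}

\begin{thm}\label{interval}
Let $T$ be a continuous surjection of $X=[0,1]$. Then $\mdim(K(X),T_K)$ is zero if the periodic points of $T$ are dense, and infinite otherwise.
\end{thm}

\begin{proof}
Suppose that periodic points are dense, and let $\delta,F,V,J,C_j$ be as in Definition~\ref{def:sol}. There is $q\in\N$, depending only on $\delta$, such that each interval of length $\delta$ contains a fixed point of $T^q$. So $T^jC_j$ contains such a point, and it lies in $V$. Hence $j+nq\notin J$ for $j\in J$ and $n\in\N$. This gives $|J|\le q$, which is impossible for large $N$.

Suppose now that periodic points are not dense. Periodic and recurrent points of an interval map have the same closure \cite{CH80}, so recurrent points are not dense either. They are residual when all points are non-wandering, so there is a non-empty open set $V$ with $T^nV\cap V=\emptyset$ for all $n\in\N$. Let $F\subset V$ be a non-degenerate closed interval. By Lemma~\ref{range} there are intervals $C_j$ with $T^jC_j=F$. If $T^iC_j$ met $V$ for some $i\ne j$, then $T^{|i-j|}V$ would meet $V$. So Definition~\ref{def:sol} is satisfied with $J=[N]$.
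\end{proof}

\subsection{Toral automorphisms}

\begin{thm}\label{torus}
Let $T$ be a hyperbolic automorphism of $X=\T^d$. Then $\mdim(K(X),T_K)$ is zero if $d=2$, and infinite if $d\ge3$.
\end{thm}

\begin{proof}
Let $\pi\colon\R^d\to\T^d$ be the projection and $\R^d=E^u\oplus E^s$ the hyperbolic splitting. We denote the linear lift of $T$ by the same letter.

Let $d=2$, and let $\lambda>1$ be the modulus of the expanding eigenvalue. Fix $\delta>0$ and a non-empty open set $V$. A continuum $C$ with $\diam C\ge\delta$ contains the image of a continuum $\widetilde C\subset\R^2$ of diameter at most $1$, whose projection to $E^u$ or to $E^s$ is an interval of length at least $c=c(\delta)>0$. In the first case $T^n\widetilde C$ is within Hausdorff distance $O(\lambda^{-n})$ of a segment parallel to $E^u$ of length at least $c\lambda^n$. The slope of $E^u$ is irrational, so there is $L=L(\delta,V)$ such that $T^nC$ meets $V$ for all $n\ge L$. In the second case we get the same for all $n\le-L$. Applying this to $C=T^jC_j$, we see that every element of a set $J$ as in Definition~\ref{def:sol} is at distance less than $L$ from $\min J$ or from $\max J$. So $|J|\le2L$, and there are no solitary continua.

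Let $d\ge3$. It suffices to find $L\in\N$, an open set $V$ and a non-degenerate continuum $C\subset V$ with
\begin{equation}\label{eq:avoid}
T^{Ln}C\cap V=\emptyset\quad\text{for all }n\in\Z\setminus\{0\},
\end{equation}
because then we can take $F=C$, $J=L\Z\cap[N]$ and $C_j=T^{-j}C$. As \eqref{eq:avoid} is symmetric in $T$ and $T^{-1}$, we may assume that $\dim E^u\ge2$. We build $C$ by successive detours, as in the constructions of invariant sets by Hancock \cite{Han78} and Przytycki \cite{Prz80}.

Take $p\in E^u$ with $\pi(p)\ne0$ and put
$$B_r=\{p+v+w\colon v\in E^u,\ w\in E^s,\ |v|<r,\ |w|<r\}.$$
Fix $r$ so small that $\pi$ is injective and does not vanish on $\overline{B_{2r}}$, and let $V=\pi(B_r)$. The set $\Omega=E^u\cap\pi^{-1}\pi(B_{2r})$ is a locally finite union of open balls of radius $2r$ in $E^u$ with disjoint closures. Each point of $E^u\cap\pi^{-1}V$ is within $r$ of one of their centers. Any path in $E^u$ can be moved off $\Omega$ by a displacement smaller than $3r$: first perturb it off the centers, which is possible as $\dim E^u\ge2$, and then project radially in each ball.

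Choose $L$ such that $\|T^{-L}|_{E^u}\|\le1/100$ and $\pi T^{-n}(E^u\cap B_r)$ misses $V$ for all $n\ge L$. Let $\sigma_0\colon[0,1]\to E^u$ be a segment of length $r/2$ starting at $p$. Inductively choose paths $\sigma_n$ in $E^u$ such that $T^{Ln}\sigma_n$ misses $\Omega$ and is uniformly $3r$-close to $T^{Ln}\sigma_{n-1}$. They converge to a path $\sigma$, and for every $n\ge0$
$$\sup|T^{Ln}\sigma-T^{Ln}\sigma_n|\le3r\sum_{i\ge1}100^{-i}<r/30.$$
For $n=0$ this shows that $\sigma$ is non-constant and lies in $E^u\cap B_r$. For $n\ge1$ it shows that $T^{Ln}\sigma$ stays at distance more than $r$ from the centers. So $C=\pi\sigma([0,1])$ satisfies \eqref{eq:avoid}.
\end{proof}

\begin{rem}
For a hyperbolic automorphism of $X=\T^2$ the system $M(X)$ has infinite mean dimension by \cite{BuS}, while $K(X)$ has mean dimension zero. By the case $d=4$, the hyperspace of $X\times X$ has infinite mean dimension. So the absence of solitary continua is not preserved by products.
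\end{rem}

The proof of Proposition~\ref{lower} takes unions of far away points, and it does not apply to connected sets.

\begin{prob}
Can the subsystem of $K(X)$ formed by all continua have finite positive mean dimension?
\end{prob}

\appendix

\section{The proof of Proposition~\ref{width}}\label{app}

We read the coordinates one by one, and record a coordinate only where it is not already almost determined by the previous ones. This gives a quotient of small dimension, except at points with many coordinates just below the level $b$.

\begin{lem}\label{quotient}
Let $Z$ be compact, $f\colon Z\to\R^N$, $b\in\R$, $\eta>0$ and $r\ge0$. Suppose that every $(b,\eta)$-triangular set for $f$ has at most $k$ elements. Then there are a monotone surjection $p\colon Z\to Z'$, a map $f'\colon Z'\to\R^N$ and a closed set $G\subset Z'$ such that
\begin{enumerate}[(i)]
\item\label{q1} $|f'_j\circ p-\min(f_j,b)|<\eta$ for all $j$;
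\item\label{q2} every $(b-\eta,3\eta)$-triangular set for $f'$ has at most $k$ elements;
\item\label{q3} $\dim G\le k+r$;
\item\label{q4} $p(z)\in G$ whenever at most $r$ of the numbers $f_j(z)$ lie in $[b-2\eta,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g_j=\min(f_j,b)$. We define monotone surjections $p_j\colon Z\to Z_j$, $0\le j\le N$. Let $p_0$ be the monotone part of a constant map, so that $\dim Z_0=0$. Given $p_{j-1}$, let $B_j$ be the union of its fibers on which $g_j$ has oscillation at least $\eta$, and put
$$O_j=\{z\in Z\colon\|f(z)-f(z')\|_\infty<\eta\text{ for some }z'\in B_j\},\qquad W_j=Z_{j-1}\setminus p_{j-1}(Z\setminus O_j).$$
These sets are open and $B_j\subset p_{j-1}^{-1}W_j\subset O_j$. Take a function $\lambda_j\ge0$ on $Z_{j-1}$ which is positive exactly on $W_j$. Let $p_j$ be the monotone part of
$$Z\to Z_{j-1}\times\R,\qquad z\mapsto\big(p_{j-1}(z),\ \lambda_j(p_{j-1}(z))\,g_j(z)\big),$$
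and let $l_j\colon Z_j\to Z_{j-1}\times\R$ be the corresponding light map.

Each fiber of $p_j$ lies in a fiber of $p_{j-1}$, and $g_j$ has oscillation less than $\eta$ on it. Indeed, over $W_j$ the function $g_j$ is constant on the fibers of $p_j$, and the other fibers miss $B_j$. We set $p=p_N$ and $Z'=Z_N$.

\medskip
\noindent\textbf{Step 1}: the map $f'$. Every $g_j$ has oscillation less than $\eta$ on every fiber of $p$. So each point of $Z'$ has a neighborhood on whose preimage $g_j$ differs from some constant by less than $\eta$. Gluing these constants by a partition of unity we get $f'$ satisfying \eqref{q1}.

Let $C'\subset Z'$ be a continuum. Then so is $C=p^{-1}C'$. If $f'_i\le b-\eta$ on $C'$, then $f_i=g_i<b$ on $C$. If moreover $\osc(f'_i,C')\ge3\eta$, then $\osc(f_i,C)\ge\eta$. So a $(b-\eta,3\eta)$-triangular set for $f'$ is $(b,\eta)$-triangular for $f$, which gives \eqref{q2}.

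\medskip
\noindent\textbf{Step 2}: the set $G$. For $z\in Z$ let
$$I(z)=\{j\in[N]\colon p_{j-1}(z)\in W_j\text{ and }f_j(z)<b\}.$$
The condition $j\in I(z)$ is open and depends only on $p_j(z)$. Hence $G=\{p(z)\colon|I(z)|\le k+r\}$ is closed, and for $I\subset[j]$ the set
$$S_j(I)=\{p_j(z)\colon I(z)\cap[j]=I\}\subset Z_j$$
is locally closed, in particular $\sigma$-compact.

We show by induction on $j$ that $\dim S_j(I)\le|I|$. This is clear for $j=0$. If $j\in I$, then $l_j$ maps $S_j(I)$ into $S_{j-1}(I\setminus\{j\})\times\R$. If $j\notin I$, then at each point of $S_j(I)$ either $\lambda_j=0$ or $g_j=b$. So $l_j$ maps $S_j(I)$ into the graph of $b\lambda_j$ over $S_{j-1}(I)$, which is homeomorphic to $S_{j-1}(I)$. In both cases the target has dimension at most $|I|$, by the inductive assumption and (D2). Applying (D3) to compact subsets of $S_j(I)$ and then (D1), we complete the induction. As $G$ is the union of the sets $S_N(I)$ with $|I|\le k+r$, we get \eqref{q3} from (D1).

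\medskip
\noindent\textbf{Step 3}: the size of $I(z)$. To prove \eqref{q4} it is enough to check that for every $z$ the set
$$I'=\{j\in I(z)\colon f_j(z)<b-2\eta\}$$
is $(b,\eta)$-triangular for $f$. Let $j\in I'$. Then $z\in O_j$, so there is $z'\in B_j$ with $f_i(z')<b-\eta$ for all $i\in I'$. Let $C$ be the fiber of $p_{j-1}$ through $z'$. It is a continuum with $\osc(g_j,C)\ge\eta$. For $i\in I'$ with $i<j$ we have $\osc(g_i,C)<\eta$, and hence $f_i<b$ on $C$. If also $f_j\le b$ on $C$, then $C$ is as required. Otherwise $f_j(C)\supset[b-\eta,b]$, and by Lemma~\ref{range} we can replace $C$ by a subcontinuum which $f_j$ maps onto this interval.
\end{proof}

To get rid of the exceptional points we use $M$ different levels.

\begin{proof}[Proof of Proposition~\ref{width}]
For $0\le m\le M$ put $b_m=1-m/(2M)$ and $\eta_m=3^m\eta$, so that $\eta_m\le1/(10M)$. Let $Z^0=Z$ and $f^0=f$. For $m=0,\dots,M-1$ apply Lemma~\ref{quotient} to $(Z^m,f^m)$ with the parameters $b_m$, $\eta_m$ and $r=N/M$. We get a surjection $Z^m\to Z^{m+1}$, a map $f^{m+1}$ on $Z^{m+1}$, and a closed set $G^{m+1}\subset Z^{m+1}$ of dimension at most $k+N/M$. Since $b_{m+1}\le b_m-\eta_m$, property \eqref{q2} allows us to continue at each step.

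Regard all the maps $f^m$ as defined on $Z$. By \eqref{q1} and induction,
\begin{equation}\label{eq:approx}
|f^m_j-\min(f_j,b_{m-1})|<\eta_0+\dots+\eta_{m-1}<\eta_m\qquad(1\le m\le M).
\end{equation}
Suppose that $0\le m<M$ and $f^m_j(z)\in[b_m-2\eta_m,b_m)$. Then
$$f_j(z)\in(b_m-3\eta_m,\ b_m+\eta_m).$$
This is trivial for $m=0$, and for $m\ge1$ it follows from \eqref{eq:approx} because $b_m+\eta_m<b_{m-1}$. These $M$ intervals are pairwise disjoint, so for each $z$ one of them contains at most $N/M$ of the numbers $f_j(z)$. By \eqref{q4}, the preimages of $G^1,\dots,G^M$ cover $Z$.

Let $\chi\colon\R\to[0,1]$ be equal to $0$ on $(-\infty,1/10]$ and to $1$ on $[4/10,\infty)$, and define $u\colon Z^M\to[0,1]^N$ by $u_j=\chi\circ f^M_j$. By \eqref{eq:approx} and $b_{M-1}>1/2$, its pullback to $Z$ takes the required values on $\{f_j\le0\}$ and on $\{f_j\ge1\}$.

Use Lemma~\ref{skeleton} to change $u$ so that it sends $G^M$ into $Q^{k+N/M}$. Pull the new map back to $Z^{M-1}$ and do the same for $G^{M-1}$. Continue in this way down to $G^1$, and finally pull back to $Z$. A coordinate equal to $0$ or $1$ is never changed. So the required values are kept, and a point once sent into $Q^{k+N/M}$ remains there. The final map therefore sends all of $Z$ into $Q^{k+N/M}$.
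\end{proof}

\end{document}
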